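\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Sy}{\mathcal S}
\newcommand{\tR}{\widetilde R}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tM}{\widetilde M}
\newcommand{\oS}{\overline S}
\DeclareMathOperator{\Ann}{Ann}

\title[Vanishing ideals for diagrams with several holes]
{Vanishing ideals of lattice diagram determinants with several holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a lattice diagram $L$, let $M_L^0$ be the $Y$-free part of the span of the derivatives of the determinant $\Delta_L$, and let $I_L^0$ be its vanishing ideal. Aval and Bergeron studied $I_L^0$ for a Ferrers diagram with one hole. We allow any number of holes. We give generators in closed form for the vanishing ideal of the $Y$-free part of Aval's space $M_{ij}^k$, which has $k$ holes in the shadow of a cell. The case $k=1$ corrects an exponent in the theorem of Aval and Bergeron. We also give explicit generators of $I_L^0$ when the holes form any subset of a row or any interval of a column. All these generators are partially symmetric. Finally, we exhibit a diagram with ten cells whose ideal is not generated by partially symmetric polynomials of any kind.
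\end{abstract}

\maketitle

\section{Introduction}

By a {\sl lattice diagram} we mean a finite set of cells $(p,q)\in\N^2$, where $p$ is the row and $q$ is the column, both counted from $0$. We identify a partition $\mu$ with its Ferrers diagram, whose row $p$ has $\mu_{p+1}$ cells. For $H\subseteq\mu$ we write $\mu/H$ for the diagram $\mu\setminus H$, and we call the cells of $H$ its {\sl holes}. The {\sl shadow} of $(i,j)$ consists of the cells $(p,q)\in\mu$ with $p\ge i$ and $q\ge j$.

Let $X=\{x_1,\dots,x_n\}$, $Y=\{y_1,\dots,y_n\}$ and $R=\Q[X]$. A diagram $L$ with $n$ cells determines, up to sign, the polynomial
$$\Delta_L=\det\left\|\frac{x_a^p\,y_a^q}{p!\,q!}\right\|_{1\le a\le n,\ (p,q)\in L}.$$
Its partial derivatives span an $\Sy_n$-module $M_L$. The elements of $M_L$ that are free of $Y$ form the submodule $M_L^0$. We say that $P$ {\sl kills} $F$ if $P(\partial)F=0$. The polynomials of $R$ that kill $M_L^0$ form the {\sl vanishing ideal} $I_L^0$.

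The modules $M_L$ were introduced in \cite{BBGHT} in connection with the $n!$ conjecture, which Haiman proved in \cite{Ha}. For a partition $\mu$, the ideal $I_\mu^0$ is Tanisaki's ideal \cite{BG,GP,Ta}. For one hole, a basis of $M^0_{\mu/ij}$ was found in \cite{ABB}, and generators of $I^0_{\mu/ij}$ are the subject of the main theorem of Aval and Bergeron \cite[Theorem 5.1]{AB}. For $\mu\vdash n+k$, Aval \cite{Av} defined $M^k_{ij}=\sum_H M_{\mu/H}$, where $H$ runs over the $k$-subsets of the shadow of $(i,j)$. One has $M^1_{ij}=M_{\mu/ij}$. He constructed a basis of the $Y$-free part of $M^k_{ij}$, whose vanishing ideal we denote by
$$I^k_{ij}=\bigcap_H I^0_{\mu/H}.$$
To our knowledge, no generators of this ideal have been given for general $k$. A different extension of Tanisaki's ideals is due to Griffin \cite{Gr}, following \cite{HRS}, and its harmonic spaces are described in \cite{RYZ}. Griffin's rings are attached to words in a finite alphabet with lower bounds on the multiplicities of the letters. Diagrams with holes impose upper bounds as well.

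Our main result, Theorem~\ref{main}, describes $I^k_{ij}$ for all $\mu$, $(i,j)$ and $k$. Write $\oS=X\setminus S$ for $S\subseteq X$. Besides complete symmetric polynomials $h_r(S)$, the generators are the polynomials
\begin{equation}\label{defg}
g^t_r(S)=\sum_{d=0}^{k-t}(-1)^d\binom{k-d}{t}\,h_d(X)\,e_{r-d}(\oS),\qquad 1\le t\le k,
\end{equation}
with $r$ above an explicit threshold. For $t=k$ these are the elementary polynomials $e_r(\oS)$. The polynomials with $t<k$ have no counterpart for one hole, and they cannot be omitted in general.

We then turn to single diagrams. We obtain closed-form generators of $I^0_{\mu/H}$ when $H$ is an interval of a column (Theorem~\ref{column}) or an arbitrary subset of a row (Corollary~\ref{row}). The second case belongs to a wider class of diagrams, for which we reduce the ideal to its symmetric elements (Theorem~\ref{gaps}).

Call a polynomial {\sl partially symmetric} if, for some $S$, it is symmetric in $S$ and symmetric in $\oS$. All the generators just mentioned have this property. The natural general statement would be that partially symmetric polynomials generate $I_L^0$ for every $L$. Theorem~\ref{counter} shows that this is false. We do not obtain generators for arbitrary $L$, and we do not treat the ideals in both sets of variables.

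In Section~3 we attach a variable to each hole, as in \cite{Av,BBGHT}, and we find the vanishing ideal in the enlarged ring by adapting the recursion of Garsia and Procesi \cite{GP}. Sections~4 and~5 eliminate the new variables. The counterexample is in Section~6.

\section{Some preliminary results}

We use the notation of \cite{Mac} for symmetric functions. We put $h_r=e_r=0$ for $r<0$, and $m_+=\max(m,0)$. If $M$ is a finite-dimensional graded space of polynomials that is closed under derivatives, $\Ann M$ is the ideal of polynomials that kill it. The codimension of $\Ann M$ is $\dim M$, and $M$ consists of all the polynomials killed by $\Ann M$.

For a finite set $A\subset\N$ and a set $V$ of $|A|$ variables, let $\Delta_A(V)=\det\|v^p/p!\|_{v\in V,\,p\in A}$. When $A=[0,|V|)$ we write $\Delta(V)$. A {\sl distribution} $T$ for $L$ is a splitting of the variables into sets $T_c$, where $|T_c|$ is the number of cells of $L$ in column $c$. Put
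$$\Delta_{L,T}=\prod_c\Delta_{\{p\,:\,(p,c)\in L\}}(T_c).$$
Up to nonzero constants, these are the coefficients of the monomials in $Y$ that occur in $\Delta_L$. Hence their derivatives span $M_L^0$, and $P\in R$ lies in $I_L^0$ exactly when it kills $\Delta_L$ \cite[Section~2]{AB}.

For a partition $\nu$, let $\delta_s(\nu)=\nu'_1+\dots+\nu'_s$ and $\nu!=\prod_r\nu_r!$.

\begin{prop}[{\cite{BG,GP,Ta}, \cite[Proposition 4.1]{AB}}]\label{tani}
If $\nu\vdash n$, then $\dim M_\nu^0=n!/\nu!$ and
$$I_\nu^0=\big\langle h_r(S):S\subseteq X,\ r>\delta_{|S|}(\nu)-|S|\big\rangle.$$
\end{prop}

We need two facts about a single column.

\begin{lem}\label{onecol}
Let $V=U\sqcup U'$ with $|V|=b$ and $|U|=a$, and let $i\ge0$.
\begin{enumerate}
\item If $a\ge1$ and $r>b-i-a$, then $h_r(U)\prod_{u\in U}u^i$ kills $\Delta(V)$.
\item Suppose that $\ell=(b-i)_+-a\ge0$, and let $A=[0,b)\setminus[i,i+a)$. Then $s_\lambda(\partial U')\Delta_A(U')=0$ unless $\lambda\subseteq(a^\ell)$. As $\lambda$ runs over the partitions in this rectangle, one obtains once, up to sign, each $\Delta_{[0,b)\setminus B}(U')$ with $B\subseteq[i,b)$ and $|B|=a$.
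\end{enumerate}
\end{lem}

\begin{proof}
Symmetric polynomials in $V$ without constant term kill $\Delta(V)$. Therefore
\begin{equation}\label{flip}
s_\lambda(\partial U')\Delta(V)=(-1)^{|\lambda|}s_{\lambda'}(\partial U)\Delta(V).
\end{equation}
For $r\ge0$, the polynomial in (1) is $s_{(r+i,i^{a-1})}(U)$. The conjugate partition has $r+i>|U'|$ parts, so (1) follows.

In (2) we may assume $a\ge1$. For an $a$-set $B$, apply $\det\|\partial_u^p\|_{u\in U,\,p\in B}$ to $\Delta(V)$ and set $U=0$. The result is $\pm a!\,\Delta_{[0,b)\setminus B}(U')$ if $B\subseteq[0,b)$, and $0$ otherwise. Multiplication by $s_{\lambda'}(\partial U)$ turns the operator for $B=[i,i+a)$ into the operator for $B=\{i+a-d+\lambda'_d:1\le d\le a\}$, or into $0$ if $\lambda_1>a$. Now use \eqref{flip}.
\end{proof}

Let $Z=\{z_1,\dots,z_k\}$ be new variables and let $\tR=R[Z]$. Order $\N^k$ lexicographically, and write $F\in\tR$ as $\sum_{p\in\N^k}F_p\,z^p$ with $F_p\in R$. For an ideal $K$ and a subspace $M$ of $\tR$, define
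\begin{align*}
K_p&=\{P_p: P\in K,\ P_q=0\text{ for all }q<p\},\\
M^{[p]}&=\{F_p: F\in M,\ F_q=0\text{ for all }q>p\}.
\end{align*}

\begin{lem}\label{initial}
If $K$ contains a power of each $z_a$, then $\dim\tR/K=\sum_p\dim R/K_p$. If $M$ is finite-dimensional, then $\dim M=\sum_p\dim M^{[p]}$. If moreover $M$ is graded and closed under derivatives, and $K=\Ann M$, then $\dim R/K_p=\dim M^{[p]}$ for every $p$.
\end{lem}

\begin{proof}
The spaces $R/K_p$ and $M^{[p]}$ are the factors of the finite filtrations that the order induces on $\tR/K$ and on $M$. This gives the two sums. For $P$ and $F$ as in the definitions, $P(\partial)F|_{Z=0}$ is a nonzero multiple of $P_p(\partial)F_p$. So if $K=\Ann M$, then $K_p$ kills $M^{[p]}$, and $\dim R/K_p\ge\dim M^{[p]}$. Both sides have the same sum over $p$, so they are equal.
\end{proof}

\section{Variables for the holes}

Fix $\mu\vdash n+k$ and integers $i,j\ge0$. In this section $(i,j)$ need not lie in $\mu$. Let $b_c=\mu'_{c+1}$ be the height of column $c$. For $s,t\ge0$, put
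\begin{equation}\label{rho}
\rho(s,t)=\delta_s(\mu)+\sum_{c=m}^{m+t-1}(b_c-i)_+,\qquad\text{where } m=\max(s,j).
\end{equation}
Thus $\rho(s,t)$ counts the cells in the first $s$ columns of $\mu$, together with those in the next $t$ columns of the shadow. Consider the ideal
$$\tJ=\big\langle h_r(S\cup W): S\subseteq X,\ W\subseteq Z,\ r>\rho(|S|,|W|)-|S|-|W|\big\rangle$$
of $\tR$. For a distribution $T$ of $X\cup Z$ for $\mu$, let
$$F_T=\partial_{z_1}^i\cdots\partial_{z_k}^i\,\Delta_{\mu,T}.$$
Let $\tM$ be spanned by the derivatives of those $F_T$ for which $T$ puts all of $Z$ in columns $c\ge j$.

View $F_T$ as a polynomial in $Z$. Up to nonzero constants, its nonzero coefficients are the $\Delta_{\mu/H,\,T|_X}$, where $H$ lies in the rows $p\ge i$ and has $|T_c\cap Z|$ cells in column $c$. It follows that
\begin{equation}\label{elim}
I^k_{ij}=R\cap\Ann\tM.
\end{equation}

\begin{prop}\label{big}
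We have $\Ann\tM=\tJ$.
\end{prop}

We prove one inclusion and then compare dimensions.

\begin{lem}\label{incl}
The ideal $\tJ$ kills $\tM$.
\end{lem}

\begin{proof}
Take one of the $F_T$ that define $\tM$, and a generator $h_r(U)$ with $U=S\cup W$, $|S|=s$ and $|W|=t$. For each column $c$ with $U_c=U\cap T_c\ne\emptyset$, mark all its cells if $U_c$ meets $S$. Otherwise mark only its cells in rows $p\ge i$. Let $\beta_c$ be the number of marked cells in column $c$.

A row of length $l$ has at most $\min(l,s)$ marked cells if it lies below row $i$. Otherwise it has at most $\min(l,\,s+t,\,s+(l-j)_+)$. These bounds are exactly the contributions of the row to \eqref{rho}. Hence $\sum_c\beta_c\le\rho(s,t)$.

Expand $h_r(U)=\sum\prod_c h_{r_c}(U_c)$, summing over $\sum_c r_c=r$. Since $r>\sum_c(\beta_c-|U_c|)$, every term has a factor with $r_c>\beta_c-|U_c|$. This factor kills $F_T$ by Lemma~\ref{onecol}(1), which we use with $0$ in place of $i$ when $U_c$ meets $S$.
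\end{proof}

Let $q\ge0$ satisfy $b_j>i+q$. Define $\mu^{(q)}$ by removing the top cell of the rightmost column of $\mu$ of height greater than $i+q$. The index of that column is at least $j$. We call a word $p\in\N^k$ {\sl admissible} if
$$\nu(p)=(\cdots(\mu^{(p_1)})^{(p_2)}\cdots)^{(p_k)}$$
is defined. In that case $\nu(p)$ is a partition of $n$.

\begin{lem}\label{upper}
If $p$ is admissible, then $\tJ_p\supseteq I^0_{\nu(p)}$. Otherwise $\tJ_p=R$.
\end{lem}

\begin{proof}
We use induction on $k$. The case $k=0$ is Proposition~\ref{tani}. Let $k\ge1$ and $q=p_1$. If $b_j\le i+q$, then $q\ge\rho(0,1)$, so $z_1^q\in\tJ$ and $\tJ_p=R$.

Otherwise, let $\tJ'\subseteq R[z_2,\dots,z_k]$ and $\rho'$ be the ideal and the function attached to $\mu^{(q)}$. By induction it is enough to show that
\begin{equation}\label{step}
z_1^q\,\tJ'\subseteq\tJ+\langle z_1^{q+1}\rangle.
\end{equation}
Let $c\ge j$ be the column that was shortened. With $m=\max(s,j)$, we have $\rho'(s,t)=\rho(s,t)-1$ if $c<m+t$, and $\rho'(s,t)=\rho(s,t)$ otherwise. So we only need to consider generators $h_r(U)$, with $U=S\cup W$, for which $c<m+t$ and $r=\rho(s,t)-|U|$.

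The choice of $c$ gives $b_{m+t}\le i+q$. Hence $\rho(s,t+1)\le\rho(s,t)+q$, and $\tJ$ contains
$$h_{r+q}(U\cup\{z_1\})=\sum_{d\ge0}z_1^d\,h_{r+q-d}(U).$$
The terms with $d<q$ lie in $\tJ$, and those with $d>q$ are multiples of $z_1^{q+1}$. The remaining term is $z_1^qh_r(U)$, which proves \eqref{step}.
\end{proof}

\begin{lem}\label{lower}
Let $p$ be admissible and let $T'$ be a distribution of $X$ for $\nu(p)$. Extend $T'$ to a distribution $T$ by placing $z_a$ in the column of the $a$-th removed cell. Then some derivative of $F_T$ has, as its highest term in $Z$, a nonzero multiple of $z^p\Delta_{\nu(p),T'}$. In particular, $\tM^{[p]}\supseteq M^0_{\nu(p)}$.
\end{lem}

\begin{proof}
Let $\eta_a\ge i+p_a$ be the row of the $a$-th removed cell. The highest term of $\Delta_{\mu,T}$ arises when $z_1,z_2,\dots$ in turn take the highest free cell of their column. It is therefore a nonzero multiple of $z^\eta\Delta_{\nu(p),T'}$. Apply $\prod_a\partial_{z_a}^{\eta_a-p_a}$ to $\Delta_{\mu,T}$. The last assertion follows because $\tM^{[p]}$ is closed under derivatives.
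\end{proof}

\begin{proof}[Proof of Proposition~\ref{big}]
The ideal $\tJ$ contains each $z_a^{\rho(0,1)}$. Lemmas~\ref{initial}, \ref{upper} and~\ref{lower} give
$$\dim\tR/\tJ\le\sum_{p\text{ admissible}}\frac{n!}{\nu(p)!}\le\dim\tM=\dim\tR/\Ann\tM.$$
So the inclusion in Lemma~\ref{incl} is an equality.
\end{proof}

\section{The ideal $I^k_{ij}$}

For $\mu\vdash n+k$, let
$$J^0_\mu=\big\langle h_r(S):S\subseteq X,\ r>\delta_{|S|}(\mu)-|S|\big\rangle\subseteq R.$$

\begin{thm}\label{main}
Let $\mu\vdash n+k$, and let $(i,j)$ be a cell of $\mu$ whose shadow has at least $k$ cells. With $g^t_r(S)$ as in \eqref{defg} and $\rho$ as in \eqref{rho},
$$I^k_{ij}=J^0_\mu+\big\langle g^t_r(S): S\subseteq X,\ 1\le t\le k,\ r>\rho(|S|,t)-|S|-t\big\rangle.$$
\end{thm}

By \eqref{elim} and Proposition~\ref{big}, we have to compute $R\cap\tJ$. Let $B=R[e_1(Z),\dots,e_k(Z)]$ be the ring of polynomials symmetric in $Z$. Define a homomorphism of $R$-algebras
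$$\pi:B\to R,\qquad \pi(e_d(Z))=(-1)^dh_d(X)\quad(1\le d\le k).$$
Since $\rho(n,k)\le n+k$, the ideal $\tJ$ contains $h_r(X\cup Z)$ for every $r>0$. Consequently
\begin{equation}\label{pi}
\pi(P)\equiv P\pmod{\tJ}\qquad\text{for all }P\in B.
\end{equation}

Let $\tJ^{\le t}$ be the ideal generated by the generators of $\tJ$ with $|W|\le t$, and put $\tJ^{\le-1}=0$. These ideals are stable under permutations of $Z$.

\begin{lem}\label{reduce}
Let $h_r(S\cup W)$ be a nonzero generator of $\tJ$ with $|W|=t$. If $P\in\tR$ is symmetric in $Z\setminus W$, then
$$P\,h_r(S\cup W)\in\tJ^{\le t-1}+\sum_{r'\ge r}B\,h_{r'}(S\cup W).$$
\end{lem}

\begin{proof}
The power sums of $Z\setminus W$ lie in $B[W]$, so $P\in B[W]$. For $z\in W$ and $r'\ge r$ we have
$$z\,h_{r'}(S\cup W)=h_{r'+1}(S\cup W)-h_{r'+1}\big((S\cup W)\setminus\{z\}\big).$$
The last term lies in $\tJ^{\le t-1}$ because $\rho(s,t-1)\le\rho(s,t)$. Repeated use of this identity gives the lemma.
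\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Theta^t_r(S)=\sum_{|W|=t}h_r(S\cup W)\in B$. Let $\mathfrak t\subseteq B\cap\tJ$ be the ideal of $B$ generated by the $\Theta^t_r(S)$ with $0\le t\le k$ and $r>\rho(|S|,t)-|S|-t$.

We show by induction on $t$ that averaging over the permutations of $Z$ maps $\tJ^{\le t}$ into $\mathfrak t$. The average of $P\,h_r(S\cup W)$ is unchanged if we first symmetrize $P$ in $Z\setminus W$. Lemma~\ref{reduce} and the induction hypothesis then reduce the claim to the polynomials $h_{r'}(S\cup W)$. Their averages are multiples of $\Theta^t_{r'}(S)$. Thus $B\cap\tJ=\mathfrak t$, and \eqref{pi} gives $R\cap\tJ=\pi(\mathfrak t)$.

It remains to compute the images of the generators. We have
$$\sum_r\Theta^t_r(S)\,u^r=\prod_{x\in S}\frac1{1-xu}\cdot
\frac{\sum_{d=0}^{k-t}\binom{k-d}{t}e_d(Z)(-u)^d}{\sum_{d=0}^{k}e_d(Z)(-u)^d}.$$
The ideal $J^0_\mu$ contains $h_d(X)$ for $d>k$. Modulo $J_\mu^0$, the map $\pi$ therefore sends the last denominator to $\prod_{x\in X}(1-xu)^{-1}$. Taking coefficients, we find
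\begin{equation}\label{theta}
\pi\big(\Theta^t_r(S)\big)\equiv(-1)^rg^t_r(S)\pmod{J^0_\mu}\qquad(1\le t\le k).
\end{equation}
The generators $\Theta^0_r(S)=h_r(S)$ are those of $J^0_\mu$, so the theorem follows.
\end{proof}

\begin{cor}\label{onehole}
Let $\mu\vdash n+1$ and $(i,j)\in\mu$, and put $\gamma_s=(b_{\max(s,j)}-i)_+$. Then
$$I^0_{\mu/ij}=J^0_\mu+\big\langle h_1(X)^{\gamma_s}\,e_{\delta_s(\mu)-s}(\oS): S\subseteq X,\ s=|S|\big\rangle.$$
\end{cor}

\begin{proof}
For $k=1$, the theorem adds to $J_\mu^0$ the $e_r(\oS)$ with $r\ge\delta_s(\mu)-s+\gamma_s$. Modulo $J^0_\mu$ we have
$$\prod_{x\in S}(1-xu)^{-1}\equiv(1+h_1(X)u)\prod_{x\in\oS}(1-xu).$$
Hence $e_r(\oS)\equiv h_1(X)\,e_{r-1}(\oS)$ whenever $r>\delta_s(\mu)-s$.
\end{proof}

\begin{rem}
In the arXiv version of \cite[Theorem 5.1]{AB}, the generators with $s>j$ and $\gamma_s>0$ carry the factor $h_1(X)$ in place of $h_1(X)^{\gamma_s}$. The exponent is necessary. For $\mu=(2,2)$ and $(i,j)=(0,0)$, the list given there includes $(x_1+x_2+x_3)(x_2+x_3)$. This operator sends $x_3(x_1-x_2)\in M^0_{\mu/00}$ to $-1$.
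\end{rem}

\begin{rem}
With two holes, complete and elementary polynomials no longer suffice. Take $\mu=(3,3,1)$, $(i,j)=(0,1)$ and $k=2$. The only nonzero generator of degree at most $2$ in Theorem~\ref{main} is
$$g^1_2(\emptyset)=2e_2(X)-e_1(X)^2=-(x_1^2+\dots+x_5^2).$$
It is not proportional to any $h_2(S)$ or $e_2(S)$.
\end{rem}

\section{The ideals $I^0_{\mu/H}$}

We now pass from the sums $M^k_{ij}$ to single diagrams, and we assume $k\ge1$. In the first case we antisymmetrize in $Z$ where we previously symmetrized. For a related use of anti-invariants in Tanisaki's rings, see \cite{BO}.

\begin{thm}\label{column}
Let $\mu\vdash n+k$ and $H=\{(i,j),(i+1,j),\dots,(i+k-1,j)\}\subseteq\mu$. Then
$$I^0_{\mu/H}=J^0_\mu+\big\langle e_r(\oS):S\subseteq X,\ r>\rho(|S|,1)-|S|-k\big\rangle.$$
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{colon}
I^0_{\mu/H}=\{P\in R:P\,\Delta(Z)\in\tJ\}.
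\end{equation}
Give each $z_a$ a partner $y'_a$, and form $\Delta_\mu$ in the resulting $n+k$ pairs of variables. Let $G=\prod_a\partial_{z_a}^i\partial_{y'_a}^j\,\Delta_\mu$. Up to nonzero constants, its coefficients in $Y\cup Y'$ are the $F_T$ that define $\tM$. By Proposition~\ref{big}, $P\Delta(Z)\in\tJ$ if and only if
$$G'=P(\partial X)\,\Delta(\partial Z)\,G$$
is zero. Laplace expansion shows that $G'|_{Z=Y'=0}$ is a nonzero constant times $P(\partial X)\Delta_{\mu/H}$. So it suffices to show that $G'=0$ whenever this specialization vanishes.

The polarized power sums of positive degree in the $n+k$ pairs kill $\Delta_\mu$ \cite[Proposition I.1]{BBGHT}, and hence they kill $G'$. The ring of diagonal $\Sy_k$-invariants of $\Q[Z,Y']$ is generated by polarized power sums \cite{We}. Each such invariant $Q$ therefore acts on $G'$ as a differential operator in $X$ and $Y$. It follows that $Q(\partial)G'$ vanishes at $Z=Y'=0$. Since $G'$ is itself $\Sy_k$-invariant, all its Taylor coefficients in $Z$ and $Y'$ vanish. This proves \eqref{colon}.

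Consider the $B$-linear map $\mathcal D:\tR\to B$ given by $\mathcal DP=\Delta(Z)^{-1}\sum_{\sigma\in\Sy_k}\mathrm{sgn}(\sigma)\,\sigma P$. By \eqref{pi} and \eqref{colon}, we have $I^0_{\mu/H}=\pi(\mathcal D\tJ)$.

In computing $\mathcal D(P\,h_r(S\cup W))$ we may assume that $P$ is alternating in $Z\setminus W$. Then $P/\Delta(Z\setminus W)$ is a polynomial symmetric in $Z\setminus W$. Lemma~\ref{reduce} and induction on $|W|$ show that $\mathcal D\tJ$ is generated by the elements
$$\mathcal D\big(\Delta(Z\setminus W)\,h_r(S\cup W)\big),$$
where $h_r(S\cup W)$ runs over the generators of $\tJ$. For $|W|\ge2$ this element is zero. For $W=\emptyset$ it is $k!\,h_r(S)$. For $|W|=1$ it is a nonzero multiple of
$$\sum_{z\in Z}\frac{h_r(S\cup\{z\})}{\prod_{z'\ne z}(z-z')}=h_{r-k+1}(S\cup Z).$$
We conclude by \eqref{theta} with $t=k$.
\end{proof}

Next we allow a gap in every column, with all gaps starting in row $i$. Choose integers $0\le a_c\le(b_c-i)_+$ with sum $k$, and let
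$$L=\mu/\{(p,c): i\le p<i+a_c\}.$$
Put $\ell_c=(b_c-i)_+-a_c$ and $A_c=a_0+\dots+a_{c-1}$. We assume that
\begin{equation}\label{cond}
a_c\le a_{c'}+1\qquad\text{whenever }c<c'\text{ and }\ell_{c'}>0.
\end{equation}

\begin{thm}\label{gaps}
Under assumption \eqref{cond},
$$I^0_L=I^k_{i0}+\langle\phi(X):\phi\in\mathcal N\rangle,$$
where $\mathcal N$ is the space of symmetric functions orthogonal, for the Hall inner product, to all products $\prod_cs_{\lambda^c}$ with $\lambda^c\subseteq(a_c^{\ell_c})$.

Moreover, $M^0_L$ is isomorphic to the permutation module on the words in $\N^n$ whose letter multiplicities $m_0,m_1,\dots$ satisfy $m_r\le\mu_{r+1}$, with equality for $r<i$, and
\begin{equation}\label{good}
\sum_r\min(m_r,c)\ge\delta_c(\mu)-A_c\qquad\text{for all }c\ge1.
\end{equation}
\end{thm}

We begin by moving holes upward and to the right.

\begin{lem}\label{moves}
Let $H\subseteq\mu$ consist of $k$ cells in rows $p\ge i$. Suppose that, for every $c$, at most $A_c$ of them lie in the first $c$ columns. Then $I^0_L\subseteq I^0_{\mu/H}$.
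\end{lem}

\begin{proof}
Fix $P\in I_L^0$. Call a vector $a'$ {\sl reached} if $P$ kills $\Delta_{\mu/H}$ for every $H\subseteq\mu$ in rows $p\ge i$ that has $a'_c$ cells in each column $c$. The vector $a$ is reached, by Lemma~\ref{onecol}(2) applied to each factor of $\Delta_{L,T}$.

Suppose that $a'$ is reached, that $c<c'$, and that $1\le a'_c\le a'_{c'}+1$. We claim that moving one unit from $a'_c$ to $a'_{c'}$ gives another reached vector.

Let $H'$ have the new column counts. Let $D$ be the set of rows $p<b_{c'}$ in which exactly one of $(p,c)$ and $(p,c')$ belongs to $H'$. For $A\subseteq D$, form $H_A$ from $H'$ by putting this hole in column $c$ for $p\in A$, and in column $c'$ for $p\in D\setminus A$. Then $H'=H_{A'}$ for some $A'$. Put $u=|A'|+1$. If $e$ rows have holes in both columns, then
$$u\le a'_c-e\le a'_{c'}+1-e=|D|-u+1.$$

Let $E=\sum_{l=1}^nE_l$, where $E_l$ acts on the variable $y_l$ by sending $y_l^{c'}/c'!$ to $y_l^c/c!$ and all other powers to $0$. This operator commutes with $P(\partial X)$. List the cells of the diagrams $\mu/H_A$ so that each cell that changes column keeps its place in the list. Since $b_{c'}\le b_c$, we get
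$$E\,\Delta_{\mu/H_A}=\sum_{p\in A}\Delta_{\mu/H_{A\setminus\{p\}}}.$$
For $|A|=u$, the polynomial $P$ kills the left side. Because $2u\le|D|+1$, the inclusion matrix between the $(u-1)$-subsets and the $u$-subsets of $D$ has rank $\binom{|D|}{u-1}$ \cite{Go}. So $P$ kills $\Delta_{\mu/H'}$, and the claim holds.

Finally, let $a''$ be the vector of column counts of the set $H$ in the lemma. Its partial sums are at most those of $a$. We can therefore pass from $a$ to $a''$ by moving units from columns $c$ with $a_c>a''_c$ to later columns $c'$ with $a_{c'}<a''_{c'}$. Such a column $c'$ has $\ell_{c'}>0$. The sources only decrease and the targets only increase, so \eqref{cond} permits every move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gaps}]
We use Section~3 with $j=0$. Let $M\subseteq\tM$ be spanned by the derivatives of those $F_T$ for which, for every $c$, at most $A_c$ variables of $Z$ lie in the first $c$ columns. Let $K=\Ann M$, so that $K\supseteq\tJ$. The argument for \eqref{elim}, together with Lemma~\ref{moves}, gives $R\cap K=I^0_L$.

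Call a word $p$ {\sl good} if it is admissible and the parts of $\nu(p)$ satisfy \eqref{good}. Lemma~\ref{lower} shows that
\begin{equation}\label{goodlow}
M^{[p]}\supseteq M^0_{\nu(p)}\qquad\text{for every good }p.
\end{equation}

We bound $\dim M$ from above by the orbit method of \cite{GP}. Let $\Omega$ be the set of maps $\omega:X\cup Z\to\N$ with the following properties: each value $r$ is taken $\mu_{r+1}$ times, the values on $Z$ are at least $i$, and the multiplicities on $X$ satisfy \eqref{good}. Let $\mathcal E$ be the span of the series $\exp(\sum_v\omega(v)v)$ for $\omega\in\Omega$. The lowest homogeneous components of the elements of $\mathcal E$ span a space $\mathcal E_0$. This space is closed under derivatives, and it is isomorphic to $\Q\Omega$ as an $\Sy_n\times\Sy_k$-module.

For each $T$ used to define $M$, the series
$$\Big(\prod_{z\in Z}\prod_{r<i}(\partial_z-r)\Big)\prod_c\det\|e^{rv}\|_{v\in T_c,\ 0\le r<b_c}$$
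belongs to $\mathcal E$. Indeed, each surviving term comes from a filling of $\mu$ in which the first $c$ columns hold at least $\delta_c(\mu)-A_c$ variables of $X$, and at most $\min(m_r,c)$ of these lie in row $r$. If $F_T\ne0$, the lowest component of the series is a nonzero multiple of $F_T$. Hence $M\subseteq\mathcal E_0$.

To count $\Omega$, choose $\omega(z_1),\dots,\omega(z_k)$ in turn. Shortening row $i+q$ of $\mu$ and sorting the rows produces $\mu^{(q)}$, and the sorting moves only rows $r\ge i$. By induction, the number of choices that leave the sorted shape $\nu$ equals the number of admissible $p$ with $\nu(p)=\nu$. Thus
$$|\Omega|=\sum_{p\text{ good}}\frac{n!}{\nu(p)!}.$$
Comparison with \eqref{goodlow} shows that $M=\mathcal E_0$, and that $M^{[p]}=0$ when $p$ is not good. By \eqref{pi}, $R/I_L^0$ is the ring of $\Sy_k$-invariants of $\tR/K$. This proves the second assertion of the theorem.

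Let $K'\subseteq K$ be generated by $\tJ$ and by the elements of $K$ that are symmetric in $X$. If $p$ is not good, Lemma~\ref{initial} provides an element of $K$ whose lowest term in $Z$ is $z^p$. Averaging it over $\Sy_n$ gives $K'_p=R$. If $p$ is good, then $K'_p\supseteq I^0_{\nu(p)}$ by Lemma~\ref{upper}. So $\dim\tR/K'\le|\Omega|$, and $K'=K$.

Every $P\in I^0_L$ can now be written as $P=Q+\sum_\alpha x^\alpha Q_\alpha$, where $Q\in\tJ$ and each $Q_\alpha\in K$ is symmetric in $X$. Average over $\Sy_k$ and apply $\pi$, which commutes with $\Sy_n$. By \eqref{pi}, this expresses $P$ in terms of $R\cap\tJ=I^k_{i0}$ and of symmetric elements of $I^0_L$.

It remains to identify these symmetric elements. For a symmetric function $\phi$,
$$\phi(\partial X)\Delta_{L,T}=\sum_{(\lambda^c)}\Big\langle\phi,\prod_cs_{\lambda^c}\Big\rangle\prod_cs_{\lambda^c}(\partial T_c)\,\Delta_{L,T}.$$
By Lemma~\ref{onecol}(2), the products on the right vanish unless $\lambda^c\subseteq(a_c^{\ell_c})$ for all $c$, and the remaining ones are linearly independent. Hence $\phi(X)\in I^0_L$ exactly when $\phi\in\mathcal N$.
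\end{proof}

In general $\mathcal N$ is specified by linear conditions. When the holes lie in one row, it has an explicit basis. Recall that the forgotten symmetric functions $f_\kappa$ form the basis dual to the $e_\kappa$.

\begin{cor}\label{row}
Let $\mu\vdash n+k$, and let $H$ be any set of $k$ cells in row $i$ of $\mu$. Let $\lambda$ be the partition whose parts are the numbers of cells of $\mu$ above these holes. Then
$$I^0_{\mu/H}=I^k_{i0}+\big\langle f_\kappa(X):\kappa\not\subseteq\lambda\big\rangle,$$
where $I^k_{i0}$ is given by Theorem~\ref{main}.
\end{cor}

\begin{proof}
Every $a_c$ is $0$ or $1$, so \eqref{cond} holds. The products in Theorem~\ref{gaps} are the $e_\kappa$ with $\kappa\subseteq\lambda$.
\end{proof}

\section{General lattice diagrams}

We close by showing that no description of the preceding kind holds for all diagrams.

\begin{thm}\label{counter}
Let $N\ge105$. Let $L$ be the diagram with ten cells whose five columns occupy the rows
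$$\{N\},\ \ \{N-4,N-2,N-1\},\ \ \{N-3,N-1\},\ \ \{N-4,N-3,N-2\},\ \ \{0\}.$$
Then $I^0_L$ is not generated by partially symmetric polynomials.
\end{thm}

Measured downward from row $N$, the first four columns are $\{0\}$, $\{1,2,4\}$, $\{1,3\}$ and $\{2,3,4\}$. Up to constants, the alternants with these exponents are
\begin{align*}
C_1(a)&=1,& C_2(a,b,c)&=abc\,(a+b+c)\,\Delta(a,b,c),\\
C_3(a,b)&=ab\,(a^2-b^2),& C_4(a,b,c)&=(abc)^2\,\Delta(a,b,c).
\end{align*}
We work with nine variables $x_1,x_2,u_1,u_2,u_3,v_1,v_2,v_3,w$. Let $\mathfrak a$ be the ideal generated by all products $C_1C_2C_3C_4$ in which each variable is used exactly once. These products have degree $20$.

\begin{lem}\label{socle}
There is a form $P$ of degree $104$, alternating in $x_1$ and $x_2$, such that $x_1P\in\mathfrak a$ and $x_2P\in\mathfrak a$, but $P\notin\mathfrak a$.
\end{lem}

\begin{proof}
Let $\xi$ be the point with $x_1=x_2=0$, all $u_a=1$, all $v_a=-1$, and $w=2$. Put $\sigma=u_1+v_1$. Then
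\begin{align*}
C_1(u_1)\,C_2(u_2,v_2,w)\,C_3(x_2,v_1)\,C_4(x_1,u_3,v_3)&=Q_1\,x_1^2x_2,\\
C_1(u_2)\,C_2(x_1,u_1,v_1)\,C_3(x_2,v_2)\,C_4(u_3,v_3,w)&=Q_2\,x_1x_2(x_1+\sigma),\\
C_1(x_2)\,C_2(u_2,v_2,w)\,C_3(u_1,v_1)\,C_4(x_1,u_3,v_3)&=Q_3\,x_1^2\sigma,
\end{align*}
where $Q_1,Q_2,Q_3$ are forms of degree $17$ that do not vanish at $\xi$. Let $Q$ be the product of $Q_1Q_2Q_3$ with its image under $x_1\leftrightarrow x_2$. Then $Q\sigma x_1^2$, $Q\sigma x_1x_2$ and $Q\sigma x_2^2$ lie in $\mathfrak a$. So $P=(x_1-x_2)\sigma Q$ satisfies $x_1P,\,x_2P\in\mathfrak a$.

To see that $P\notin\mathfrak a$, substitute $x_2=0$, $u_a=1+\epsilon$, $v_a=-1$ and $w=2$. We claim that every generator of $\mathfrak a$ is sent into the ideal $\langle x_1^2,\epsilon^2\rangle$ of $\Q[x_1,\epsilon]$. A generator is sent to zero unless $x_2$ is the argument of $C_1$ and no factor receives two equal values. If $x_1$ is an argument of $C_4$, the image is divisible by $x_1^2$. Otherwise the arguments of $C_4$ are $w$, one $u_a$ and one $v_a$. Then $C_2$ receives $x_1$, one $u_a$ and one $v_a$, and $C_3$ receives one $u_a$ and one $v_a$. In this case the image is divisible by $x_1(x_1+\epsilon)\epsilon$. This proves the claim.

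The image of $P$ is $x_1\epsilon$ times a polynomial with constant term $Q(\xi)\ne0$. It does not lie in $\langle x_1^2,\epsilon^2\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $L'$ consist of the first four columns of $L$. For a polynomial $F$ in the nine variables, let $F^*$ be the result of applying $F(\partial)$ to the product of their $N$-th powers. The generators of $\mathfrak a$ are sent to nonzero multiples of the $\Delta_{L',T}$, so $M^0_{L'}=\mathfrak a^*$. The map $F\mapsto F^*$ is injective in degrees at most $N$. Take $P$ from Lemma~\ref{socle}. Then $P^*\notin M^0_{L'}$, while $\partial_{x_1}P^*$ and $\partial_{x_2}P^*$ belong to $M^0_{L'}$.

Adjoin a tenth variable $x_0$. The space $M^0_L$ is the sum of ten copies of $M^0_{L'}$, one for each omitted variable. Showing only the first two arguments of $P^*$, put
$$G=P^*(x_1,x_2)+P^*(x_2,x_0)+P^*(x_0,x_1).$$
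This polynomial is alternating in $x_0,x_1,x_2$, and $\partial_{x_a}G\in M_L^0$ for $a=0,1,2$.

The degree of $G$ is $9N-104>8N$. No exponent in $M^0_{L'}$ exceeds $N$, so every form of this degree in $M^0_{L'}$ is divisible by each of its nine variables. If $G$ belonged to $M^0_L$, setting $x_0=0$ would therefore give $P^*\in M^0_{L'}$. Hence $G\notin M^0_L$.

Now let $F\in I^0_L$ be partially symmetric. It kills $\partial_{x_a}G$ for $a=0,1,2$, so $F(\partial)G$ does not involve $x_0,x_1,x_2$. Some transposition of two of these three variables fixes $F$. This transposition changes the sign of $G$, and hence that of $F(\partial)G$. Thus $F(\partial)G=0$.

So every partially symmetric element of $I^0_L$ kills $G$. Since $G\notin M_L^0$, the whole ideal $I^0_L$ does not kill $G$, and these elements cannot generate it.
\end{proof}

\end{document}
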